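\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ER}{\exists\mathbb{R}}
\title{Point visibility graph recognition is $\ER$-complete\\ even without four collinear points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
From a system of polynomial equations we construct a graph in polynomial time. If the system has a real solution, the graph is the visibility graph of a planar point set with at most three points on each line. Otherwise it is not a point visibility graph at all. So recognition is $\ER$-complete under every bound $\ell\ge3$ on the number of collinear points, whereas it is trivial for $\ell=2$.
\end{abstract}

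\section{Introduction}
Visibility graphs record which members of a geometric configuration see one another. Let $P$ be a finite set of points in the plane. A point of $P$ in the open segment $pq$ is a \emph{blocker} of the pair $p,q$. The \emph{point visibility graph} (PVG) of $P$ has vertex set $P$, and its edges are the pairs without a blocker. If a graph $G$ is isomorphic to this graph, then $P$ is a \emph{visibility embedding} of $G$. The \emph{recognition} problem asks whether a given graph has such an embedding \cite{GG}.

Ghosh and Roy \cite{GR} solved the problem for planar graphs. Roy \cite{Roy} proved that it is NP-hard in general. Cardinal and Hoffmann \cite{CH} then proved it complete for $\ER$, the class of problems reducible to the existential theory of the reals, which lies between NP and PSPACE. Both reductions control the embedding by means of lines carrying an unbounded number of points. Point sets without such lines are the subject of the big-line-big-clique conjecture of K\'ara, P\'or and Wood \cite{KPW}. A case with no four collinear points was recently settled by Bonnet \cite{Bon}, and a proof of the whole conjecture is given by Sarkar \cite{Sar}.

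In this paper we show that long lines are not needed for hardness. It is $\ER$-hard to distinguish graphs that have an embedding with no four collinear points from graphs that have no embedding at all. This strengthens the theorems of \cite{Roy,CH}. The number four is best possible, because a set with no three collinear points has a complete PVG.

We follow Roy's plan of first forcing a rigid grid and then attaching a gadget to it, but our grid lies on a cubic curve, like the orchard configurations of \cite{BGS}. Counting blockers on noncrossing segments is a standard device \cite{PW,CH}. Finding a cubic by Chasles' theorem follows Green and Tao \cite{GT}, and was applied to two-coloured point sets by Keller and Pinchasi \cite{KP}. The arithmetic is that of von Staudt, as used by Mn\"ev and Shor (see \cite{Mat}), and homogeneous systems were used for $\ER$-hardness by Schaefer \cite{Sch}. Sparse incidence systems are studied in \cite{Sparse}, but there the incidences are part of the input. A visibility graph does not say which point blocks a pair, and most of our work goes into forcing this.

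In Section \ref{s:cgg} we define \emph{cubic grid graphs} and describe all their embeddings. In Section \ref{s:conf} we encode a system of equations by small perturbations of a configuration with no four collinear points. In Section \ref{s:red} we combine the two in a \emph{reduction graph} and prove both directions of the reduction. Section \ref{s:end} contains some remarks.

\section{Cubic grid graphs}\label{s:cgg}
\subsection{Construction of a cubic grid graph}
Let $M$ be a large integer, and put
\[k=\lfloor M^{0.99}\rfloor,\quad m=2M+2-k,\quad K=M^{0.001},\quad E=M^{0.02},\quad D=M^{0.05}.\]
Asymptotic notation refers to $M\to\infty$ and is uniform over graphs and embeddings. We describe a graph $G$ by its complement $H$, whose edges we call \emph{non-edges}.

A \emph{cubic grid graph} has four disjoint vertex classes $A,B,C,X$, where $|A|=k$, $|C|=m$, $|X|\le K$ and $B=\{-M,\dots,M\}$. The elements of $B$ are called \emph{labels}, and $B_0$ is the set of labels in $[0.51M,0.55M]$. The non-edges are the following.
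\begin{enumerate}[(i)]
\item All pairs $ac$ with $a\in A$ and $c\in C$.
\item The \emph{regular} non-edges: pairs of labels $u,w$ with $u<-u-w<w$. Equivalently, $uw<0$ and $|u|/2<|w|<2|u|$.
\item At most $K$ \emph{additional} non-edges, with both ends in $X\cup B_0$.
\end{enumerate}
Three distinct points of the form $(t,t^3)$ are collinear exactly when their parameters sum to zero. So without $X$ and (iii), this is the PVG of the points with parameters
\begin{equation}\label{e:model}
t\in B,\qquad t=-\beta+i\ \ (0\le i<k),\qquad t=\beta-M+j\ \ (0\le j<m),
\end{equation}
for any $\beta>10M$. A label $\lambda$ has $d(\lambda)+O(1)$ regular non-edges, where
\[d(t)=\min(3|t|/2,\ M-|t|/2)\le 3M/4.\]
There are $M^2/2+O(M)$ regular non-edges in total.

For the rest of this section, $P$ is an arbitrary visibility embedding of a cubic grid graph. We identify vertices with points and put $R=B\cup X$, so $|R|=k+m-1+|X|$.

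The points on a line induce a path in $G$. Since $H$ becomes bipartite on deleting $K$ edges, every line contains fewer than $K$ points. The complement of a path on four or more vertices is connected and has an induced four-vertex path, whereas $A\cup C$ is a complete bipartite component of $H$. Hence \emph{a line through $a\in A$ and $c\in C$ contains exactly one further point $f(a,c)$, which belongs to $R$ and lies between them.} Since $A$ and $C$ are cliques of $G$, no three points of $A\cup C$ are collinear.

\subsection{Cubic curves}
We recall some classical facts; see \cite{GT} and \cite[Chapter 20]{WW}. Let $\Gamma$ be the set of smooth real points of an irreducible real projective cubic. With an inflection point as zero, $\Gamma$ is an abelian group in which three points form the intersection with a line exactly when they sum to zero. It has at most two components. Let $\varphi:\RR\to\Gamma$ be a nonconstant continuous homomorphism, with period $\Pi\in(0,\infty]$. Its image is the identity component, which meets every line if $\Pi<\infty$.

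In suitable homogeneous coordinates, $\varphi(t)$ is represented by $p(t)=\sigma(t)^3(\wp(t),\wp'(t),1)$. Here $\sigma,\wp$ are the Weierstrass functions for real invariants $g_2,g_3$, degenerate cases included. The function $\sigma$ is entire in $(t,g_2,g_3)$. Its zeros are the periods, and they are simple. The Frobenius--Stickelberger formula states that, up to a constant factor,
\begin{equation}\label{e:FS}
[u,v,w]:=\det(p(u),p(v),p(w))=\sigma(v-u)\sigma(w-u)\sigma(w-v)\sigma(u+v+w).
\end{equation}
Let $u<v<w<u+\Pi$ be parameters of collinear points. By \eqref{e:FS} and Cramer's rule, $p(v)$ is a positive combination of $p(u)$ and $p(w)$. If $u+v+w=0$, then
\begin{equation}\label{e:dep}
\sigma(w-u)\,p(v)=\sigma(w-v)\,p(u)+\sigma(v-u)\,p(w).
\end{equation}
Let $i\pi/\kappa$ be the least purely imaginary period, with $\kappa=0$ if there is none. For $\kappa>0$ there is a real constant $c$ such that
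\begin{equation}\label{e:prod}
\sigma(t)=e^{ct^2}\,\frac{\sinh\kappa t}{\kappa}\prod_{j\ge1}\frac{(1-q^je^{2\kappa t})(1-q^je^{-2\kappa t})}{(1-q^j)^2}.
\end{equation}
Here $q=e^{-2\kappa\Pi}$ if $\Gamma$ has two components, and $q=-e^{-\kappa\Pi}$ if it has one.

We also use Jarn\'ik's theorem \cite{Jar}: a strictly convex arc of length $\ell$ contains $O(1+\ell^{2/3})$ integer points.

\begin{lemma}\label{l:jar}
Let $u_0,v_0\in\Gamma$ and $z\notin\Gamma$. Inside a square of side $\ell=O(\Pi)$, consider the pairs $(s,t)$ such that $u_0+\varphi(s)$ and $v_0+\varphi(t)$ are distinct and collinear with $z$. They are covered by $O(1)$ points and $O(1)$ graphs of monotone functions with strictly monotone derivatives. In particular, $O(1+\ell^{2/3})$ of them are integer points.
\end{lemma}
\begin{proof}
If $z$ is the singular point, there are no such pairs. Otherwise choose coordinates in which the lines through $z$ are vertical and the cubic is $y^3+U(x)y+V(x)=0$. Discard the $O(1)$ lines through $z$ that are at infinity or give a multiple root. Over each remaining interval of $x$ that contributes pairs, there are three real branches $y_1,y_2,y_3$. The invariant differential is $dx/(3y^2+U)$. So if $s$ and $t$ follow $y_1$ and $y_2$, then
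\[dt/ds=-(y_1-y_3)/(y_2-y_3).\]
This is a nonvanishing algebraic function of $x$ of bounded degree. It suffices to show that it is not constant.

If it were, then $y_1+y_2+y_3=0$ would give $y_i=\alpha_iw(x)$ with real constants $\alpha_i$. Then $U$ is a nonzero multiple of $w^2$ and $V$ is a multiple of $w^3$. So either $V=0$ or $w$ is a rational function. In both cases the cubic is reducible.
\end{proof}

\subsection{Blockers of the complete bipartite part}
For $A'\subseteq A$ and $C'\subseteq C$, let $N(A',C')=\{f(a,c):a\in A',c\in C'\}$.

\begin{lemma}\label{l:block}
If $A'$ and $C'$ are nonempty, then $|N(A',C')|\ge|A'|+|C'|-1$.
\end{lemma}
\begin{proof}
Fix $c\in C'$ and join it to all of $A'$. The resulting rays divide the plane into sectors. Split a sector of angle greater than $\pi$, if there is one, into two convex parts. In each sector or part, join all the points of $C'$ inside it to one point of $A'$ on its boundary. We obtain $|A'|+|C'|-1$ disjoint open segments.
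\end{proof}

A \emph{cell} is a closed convex set $\Omega$ meeting both $A$ and $C$. Its \emph{excess} is
\[e(\Omega)=|R\cap\Omega|-|A\cap\Omega|-|C\cap\Omega|+1,\]
which is nonnegative by Lemma \ref{l:block}. A cell is \emph{tight} if its excess is zero. The plane has excess at most $K$. If we cut a cell along a line through one of its points of $A$ and one of its points of $C$, then the excesses of the two closed parts add up to the original excess.

\begin{lemma}\label{l:tight}
Let a tight cell $\Omega$ contain $r\ge10K$ points of $A$ and $n\ge10K$ points of $C$. They can be numbered $a_1,\dots,a_r$ and $c_1,\dots,c_n$ so that the following hold.
\begin{enumerate}[(a)]
\item Around each $a_i$, the points $c_j$ appear in order within an angle less than $\pi$.
\item The point $b_{i+j}=f(a_i,c_j)$ depends only on $i+j$.
\item All points of $P\cap\Omega$, except possibly $b_2$ and $b_{r+n}$, are smooth points of an irreducible cubic. On it, $(a_i)$ and $(c_j)$ are arithmetic progressions with the same difference.
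\end{enumerate}
\end{lemma}
\begin{proof}
Consider only points of $\Omega$. In the proof of Lemma \ref{l:block}, suppose that a convex sector bounded by the rays $ca$ and $ca'$ contains points of $C$, all joined to $a$. Among those on one side of the line $aa'$, choose $c'$ minimizing the angle $a'ac'$. Then $a'c'$ needs a further blocker, contradicting tightness.

If a line $cc'$ separated two points of $A$, one of $c,c'$ would lie in such a sector at the other. So no such line separates $A$, and symmetrically no line $aa'$ separates $C$. We can therefore number the points so that (a) holds and the segments $a_ic_j$ and $a_{i'}c_{j'}$ are disjoint for $i<i'$, $j<j'$. Every monotone lattice path from $(1,1)$ to $(r,n)$ gives $r+n-1$ distinct blockers, which must be all of $R\cap\Omega$. Comparing two paths that differ in one square proves (b).

Let $T(i,j)$ consist of $a_{i+\epsilon},c_{j+\epsilon},b_{i+j+\epsilon}$ for $\epsilon\in\{-1,0,1\}$. These nine points are the intersections of three lines with three other lines. By Chasles' theorem, a cubic through eight of them contains the ninth. Take a cubic through $T(2,2)$ and $a_4$. Apply the theorem to $T(3,2),T(2,3),T(3,3),T(2,4),\dots,T(3,n-1)$, and then to $T(i,2),T(i,n-1)$ for $i=4,\dots,r-1$. This places all the stated points on the cubic.

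A line contains at most two points of $A\cup C$ and fewer than $K$ points of $P$, and a smooth conic has no three collinear points. So the cubic is irreducible. Each stated point lies on a line meeting it in three distinct points, and hence is smooth. Finally, $a_{i+1}+c_j=-b_{i+j+1}=a_i+c_{j+1}$.
\end{proof}

\begin{lemma}\label{l:cubic}
There is an irreducible cubic $\Gamma$ that misses at most $E$ points of $P$ and at most $20K^2$ points of $C$. It is the cubic of a tight cell $\Omega_0$, bounded by $O(\log K)$ lines, that contains at least $m/2K$ points of $C$.
\end{lemma}
\begin{proof}
Let $A'\subseteq A$ and $C'\subseteq C$ have at least $20K^2$ points each. Bisect both sets repeatedly by ham-sandwich lines through one point of each. At every depth at most $K$ cells are not tight. Hence some tight cell of depth at most $\log_2(2K)$ contains at least a $1/2K$ fraction of both sets.

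Let $\Omega_0$ be such a cell for $(A,C)$, and let $\Gamma$ be its cubic. Applying the observation to $A\cap\Omega_0$ and any $C'$ as above gives a cubic that shares ten points with $\Gamma$, and so equals $\Gamma$. Thus $\Gamma$ contains ten points of every such $C'$. It follows that $|C\setminus\Gamma|<20K^2$, and that every tight cell with $20K^2$ points of each class has cubic $\Gamma$.

Now bisect $(A,C)$, leaving tight cells uncut, down to the depth $j$ with $20K^2\le2^{-j}k<40K^2$. There are $O(K\log M)$ tight cells, each with at most two points off $\Gamma$. There are at most $K$ other cells, each with $O(K^2m/k)$ points. The total is less than $E$.
\end{proof}

\begin{lemma}\label{l:ap}
There are a homomorphism $\varphi:\RR\to\Gamma$ of period $\Pi\ge M^{0.996}$, points
\[a_i=a_0+\varphi(i),\qquad c_j=c_0+\varphi(j),\qquad b_l=-a_0-c_0-\varphi(l),\]
and finite sets $I,J\subset\ZZ$ with the following properties.
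\begin{enumerate}[(a)]
\item $A=\{a_i:i\in I\}$ and $C\cap\Gamma=\{c_j:j\in J\}$. Each of $I,J$ misses $O(D)$ integers between its extremes.
\item The points $b_l$ with $\min I+\min J+D\le l\le\max I+\max J-D$ are distinct points of $R$, and they include all but $O(D)$ points of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{A long run in $C$.} Fix a point $a\in A\cap\Omega_0$ that is neither first nor last in Lemma \ref{l:tight}. Call a line through $a$ \emph{critical} if it meets the cubic in fewer than three distinct complex points, passes through a point of $C\setminus\Gamma$, or passes through another point of the cubic that lies at infinity or on the boundary of $\Omega_0$. There are $O(K^2)$ critical lines. So some angle at $a$ contains no critical line and contains a \emph{run} of $n_0\ge M^{0.996}+1$ consecutive points $c_j$ of $\Omega_0$.

As a ray sweeps this angle, its two other intersections with $\Gamma$ stay real, distinct, finite and inside $\Omega_0$. Thus the angle contains no point of $C$ outside the run. The farther intersection traces a simple arc through the run in order. This arc defines $\varphi$, with $c_j=c_0+\varphi(j)$ and $\Pi\ge n_0-1$. Put $a_0=a$ for the moment.

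\emph{The set $A$.} Let $x\in A\setminus\{a\}$ and $s=|R|-m\le2k$. Write $c\to c'$ if $f(x,c)=f(a,c')$. This is a partial injection with at least $m-s$ steps. A step stays on one side of the line $ax$ and decreases the angle $xac$. So $C$ splits into at most $s$ paths, each of which meets the run in a monotone subpath.

Consequently at least $n_0-s$ steps have the form $c_j\to c_{j+i}$ within the run, and their values $|i|$ sum to at most $sn_0$. At least $n_0/2-s>4s+1$ of them have $|i|\le2s$, so two have the same $i$. For both steps, the line $xc_j$ contains $b_{j+i}$ and hence $a_i$. The two lines are distinct, so $x=a_i$. Thus $A=\{a_i:i\in I\}$ with $I\subseteq[-4k,4k]$.

Renumber so that $0$ is a median of $I$. Seen from the new $a_0$, the arc of the run has $O(1)$ monotone pieces of angle less than $\pi$. Renumbering inside one piece, we may assume that $c_j\in C$ and $b_j\in R$ for $|j|\le20k$, and that the rays $a_0b_jc_j$ are in order within an angle less than $\pi$.

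Let $\Omega^+$ be the closed half-plane bounded by $a_0c_0$ that contains $c_1$. For $i\in I$ with $i>0$, the point $b_{i-1}\in\Omega^+$ lies between $a_i$ and $c_{-1}\notin\Omega^+$. With the symmetric statement, this gives
\[A^+:=A\cap\Omega^+=\{a_i:i\in I,\ i\ge0\}.\]
Put $i^+=\max I$. The injection $f(a_{i^+},\cdot)$ from $C\cap\Omega^+$ to $R\cap\Omega^+$ misses $b_0,\dots,b_{i^+-1}$. Since $e(\Omega^+)\le K$, we get $i^+<|A^+|+K$.

\emph{The sets $C$ and $R$.} List the indices $j\ge0$ with $c_j\in C\cap\Omega^+$, stopping at the first gap longer than $5E$. The list is finite even if $\varphi(1)$ has finite order, because $c_{-1},\dots,c_{-20k}\notin\Omega^+$. Let $J^+$ be the list, $j^+$ its last term, and $C_1$ the corresponding points.

Suppose that $C_2=(C\cap\Gamma\cap\Omega^+)\setminus C_1$ is nonempty. By Lemma \ref{l:block} and $e(\Omega^+)\le K$, the sets $N(A^+,C_1)$ and $N(A^+,C_2)$ share at least $|A^+|-3E$ points of $\Gamma$. Such a point is $b_{i+j}=f(a_{i'},c_{j'})$ with $j\in J^+$ and $j'=i+j-i'\ge-8k$. As $c_{j'}\in C_2$, we have $j'>j^++5E$. Hence $j^++5E<i+j\le j^++i^+$, which leaves too few possibilities. So $C_2$ is empty.

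Let $20k<l\le i^++j^+-D$. At least $D/5E-K-1>E$ pairs in $A^+\times C_1$ have index sum $l$. Their lines meet only at $b_l$, so they cannot all be blocked by points off $\Gamma$. Therefore $b_l\in R\cap\Omega^+$.

The same arguments apply to the opposite half-plane. The resulting points $b_l$ are distinct, since positive and negative $l$ lie on opposite sides of $a_0c_0$, and neither list wraps around. Their number is at least $k+(\max J-\min J)-O(D)$, where $|J|\ge m-E$. Comparison with $|R|\le k+m+K$ proves the remaining assertions.
\end{proof}

Let $S$ be the progression in Lemma \ref{l:ap}(b), shortened by $O(D)$ terms at each end. We shorten it enough that, for every $b_l\in S$, at least $D$ indices $i\in I$ have $l-i,\,l+1-i\in J$. Write $b(t)$ and $c(t)$ for the extensions of $b_l$ and $c_j$ to real parameters.

\begin{lemma}\label{l:arc}
The arc $b(t)$ through $S$ does not meet the line at infinity. If $\Gamma$ is connected, then $\Pi\ge4M-o(M)$.
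\end{lemma}
\begin{proof}
Consider the collinear points $a_i,b(t),c(t-i)$ for $t\in[l,l+1]$, with $i$ as above. At both ends of the interval, $b$ lies between $a$ and $c$. The events $c=\infty$, $a=b$, $a=c$ and $b=c$ prescribe, respectively, the values of $t-i$, $t+i$, $t-2i$ and $2t-i$ modulo $\Pi$, up to $O(1)$ choices. Since $\Pi\gg k$, only $O(1)$ indices $i$ meet an event. For any other $i$, the point $b(t)$ stays inside a finite segment. This proves the first assertion.

Suppose that $\Gamma$ is connected and $\Pi<(4-\epsilon)M$. The event $b=c$ recurs with period $\Pi/2$ in $t$. So for some $t_0$ it occurs at $t=(t_0+i)/2$, well inside the range of $S$, for every $i\in I$. Put $l=\lfloor t\rfloor$. For all but $O(D)$ choices of $i$, both $l-i$ and $l+1-i$ belong to $J$, and no other event occurs in $[l,l+1]$. Then $b$ and $c$ pass through each other once, in opposite directions, at a point where their line is tangent to $\Gamma$. They exchange their order as seen from $a_i$, a contradiction.
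\end{proof}

\subsection{Visibility embeddings of a cubic grid graph}
We next locate the labels in $S$.

\begin{lemma}\label{l:approx}
We have $\Pi\ge2M-O(D)$. After changing the zero of $\Gamma$ and possibly reversing $\varphi$,
\[S=\{\varphi(t):t\in\theta+\ZZ,\ -M_1\le t\le M_2\},\qquad 3\theta\in\ZZ,\quad M_1,M_2=M+O(D).\]
Call $t$ the \emph{position} of $\varphi(t)\in S$. In a collinear triple of $S$, the point with the median position lies between the others. A vertex of $X\cap S$ has position $O(D)$. A label $\lambda\in S$ has position $t=\lambda+o(M)$, and $|t|=|\lambda|+O(D)$ if $|t|\le0.3M$.
\end{lemma}
\begin{proof}
\emph{Degrees.} Suppose that the line through $b_l,b_{l'}\in S$ has its third point in $A$ or $C\cap\Gamma$. We claim that $b_l,b_{l'}$ are within $O(D)$ steps of the same end of $S$. Otherwise, by Lemma \ref{l:ap}(a), for a large constant $\Lambda$ there are $2\Lambda D$ consecutive index sums, all but $O(D)$ of which have their third point in that class. This point is adjacent to all of $R$, so it is a blocker. We obtain about $\Lambda D$ consecutive points of $S$, each joined in $H$ to all but $O(D)$ of the others. This is impossible, as $H$ is bipartite up to $K$ edges.

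It follows that the $H$-degree of a point of $S$ equals, up to $O(D)$, the number of collinear triples of $S$ in which it is an end. In particular, $S$ has $M^2/2+O(DM)$ collinear triples. Thus $S$ lies in the identity component. Lemma \ref{l:arc} now gives $\Pi\ge|S|-1$. It also shows that the vectors $p(t)$ along the arc lie on one side of the plane representing the line at infinity. So the median of a collinear triple lies between the other two points.

\emph{The inflection point.} Measure the parameter from the midpoint of $S$. A triple is collinear exactly when its sum belongs to a set $\Sigma$ whose elements are at least $\Pi$ apart. Let $s\in\Sigma$ with $0\le s\le3M$; negative $s$ is symmetric. The point with parameter nearest to $\min((M+s)/2,M)$ is an end of
\[\min\big((3M+s)/4,\ (3M-s)/2\big)+O(D)\]
triples of sum $s$. All $H$-degrees in $R$ are at most $3M/4+O(D)$. Hence $|s|=O(D)$ or $|s|\ge3M/2-O(D)$.

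A value with $M\le|s|\le3M$ yields $(3M-|s|)^2/12+O(DM)$ triples. Values of the second kind, at most one of each sign, yield at most $3M^2/8+O(DM)$ triples in total. So some $s$ is $O(D)$. This value yields $M^2/2+O(DM)$ triples, and every other value therefore has $|s|\ge3M-o(M)$. The parameter $s/3$ is an inflection point, which we take as zero.

\emph{Labels.} The point at position $t$ has $H$-degree $d(t)+o(M)$, with error $O(D)$ when $|t|\le0.9M$. Up to $o(M)$ exceptions, its $H$-neighbours have the positions $u$ with $ut<0$ and $|t|/2<|u|<2|t|$. The degree determines $|t|$ when it is below $M/2$, up to the stated error. Otherwise we also use the number of $H$-neighbours of degree below $3M/8$, which is $\max(0,M/4-|t|/2)+o(M)$. The two numbers determine $|t|$ up to $o(M)$. The same descriptions hold for labels, which proves the assertions about absolute values.

For fixed $\epsilon>0$, the non-edges arising from zero-sum triples connect the positions with $|t|\ge\epsilon M$, even after $K$ of them are deleted. This connected graph is bipartite both by the sign of the position and by the sign of the label. So the signs agree after possibly reversing $\varphi$.
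\end{proof}

Call a label $\lambda$ \emph{heavy} if $|\lambda|\ge M^{0.995}$.

\begin{lemma}\label{l:exact}
The following hold.
\begin{enumerate}[(a)]
\item All points of $C$ and all heavy labels lie on $\Gamma$.
\item We have $\theta=0$ and $B_0\subseteq S$. The positions $w(x)$ of the labels in $B_0$ satisfy
\[|w(x')-w(x)-(x'-x)|\le4.\]
\item There is a set $F$ with $S\subseteq F\subseteq R\cap\Gamma$ and $|F|\ge2M+1$, which contains no vertex of $X$ having an $H$-neighbour in $B_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every point of $C$ is collinear with $k-O(D)$ pairs in $A\times S$, so it lies on $\Gamma$ by Lemma \ref{l:jar}. Let $v$ be a heavy label outside $S$, of value $\lambda$. All but $O(D)$ of its $H$-neighbours lie in $S$ and are blocked from $v$ by a point of $S\cup A\cup C$. Lemma \ref{l:jar} gives $v\in\Gamma$, proving (a).

\emph{Such a label has $|\lambda|\ge2M/7-o(M)$.} Assume that $|\lambda|<0.3M$. The positions of its $H$-neighbours in $S$ have absolute values between $|\lambda|/2-o(M)$ and $2|\lambda|+o(M)$. At most $k$ of its blockers lie in $A$.

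Suppose that $\gg k$ of them lie in $C$. Up to $O(D)$ exceptions, the points collinear with $v$ and a point of $C$ form a progression of length $|S|-O(k)$, and those in $S$ are $H$-neighbours of $v$. So $v$ has an $H$-neighbour within $O(k)$ steps of an end of $S$, which is impossible.

Hence $v=\varphi(t)$ for some $t\notin[-M_1,M_2]$, and $\gg k$ pairs of positions sum to $-t$. Say $t>0$. These pairs fill the interval $[-M_1,M_1-t]$. Apart from $K$ exceptions, two points whose positions have the same sign and are of order $M$ are adjacent. So $v$ is an $H$-neighbour of one member of each such pair. The pairs near the middle give $2|\lambda|\ge t/2-o(M)$. The pairs near the extremes give $t-M\ge|\lambda|/2-o(M)$. Together these prove the claim. In particular, all heavy labels with $|\lambda|\le0.285M$ belong to $S$.

\emph{Exact positions.} Call a position $t$ with $0.1M\le|t|\le0.141M$ \emph{typical} if all its non-edges are blocked by points of $S$. Its $H$-neighbours lie in $S$, and the third intersections of these lines with $\Gamma$ also lie in $S$. So a non-typical position has a non-edge blocked by a point off $\Gamma$. By Lemma \ref{l:jar} there are $O(DM^{2/3})$ non-typical positions.

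For a typical position $t$ with label $\lambda$, counting non-edges in two ways gives
\[\lceil3|t|/2\rceil-1=\lceil3|\lambda|/2\rceil-1.\]
The number $\lceil3|\lambda|/2\rceil$ is never $1$ modulo $3$. If $\theta\notin\ZZ$, then $\lceil3|t|/2\rceil$ is $1$ modulo $3$ for half of the positions. So we may take $\theta=0$, and then $\lambda=t$ at every typical position.

Choose an integer $\nu\in[0.139M,0.14M]$ such that all positions within $M^{0.1}$ of $\pm\nu$ are typical. The $H$-neighbours of $-\nu-1$ that are not $H$-neighbours of $-\nu$ are the labels $2\nu,2\nu+1$. They are also the points at positions $2\nu,2\nu+1$. The zero-sum triples at these two positions account for the entire sum of the two $H$-degrees. So all $H$-neighbours of these two labels lie in $S$. The same holds with the signs reversed. Since $4\nu>0.55M$, we get $B_0\subseteq S$.

Let $F$ consist of $S$ and all labels with $|\lambda|>\nu$. None of these labels occupies one of the $2\nu+1$ positions with $|t|\le\nu$, by Lemma \ref{l:approx} and the choice of $\nu$. Therefore $|F|\ge2M+1$.

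\emph{The labels in $B_0$.} Let $x\in B_0$ have position $w$. We claim that $x$ is adjacent to the point at any position $u\in(-w/2,0.1M]$. The third point $v$ on this line has position $-w-u<-w/2$. It is a negative label whose $H$-neighbours are all heavy, and hence lie on $\Gamma$. A blocker between $u$ and $x$ would be an $H$-neighbour of $v$ off $\Gamma$. This proves the claim, and completes (c).

Thus the regular $H$-neighbours of $x$ in $S$ are the points with positions below $-w/2$, possibly together with $-w/2$. For $x<x'$, the regular neighbourhood of $x'$ is obtained from that of $x$ by deleting at most $(x'-x+1)/2$ labels. Hence
\[-2\le w(x')-w(x)\le x'-x+3.\]
The labels from $x$ to $x'$ therefore occupy distinct positions in $[w(x)-2,w(x')+2]$. This gives $w(x')-w(x)\ge x'-x-4$.
\end{proof}

\section{A configuration for a system of equations}\label{s:conf}
It is $\ER$-complete to decide whether a system $\Psi$ of equations of the forms $x+y=z$, $xy=z$ and $x=1$ has a real solution; see \cite{Mat}. We encode $\Psi$ by a configuration with no four collinear points.

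Below, a \emph{generic} choice avoids the zeros of polynomially many nonzero polynomials of bounded degree, each involving boundedly many parameters. It can be made in polynomial time, one parameter at a time, from a rational grid of polynomial size. Every constructed point depends on boundedly many parameters. So its coordinates have polynomially bounded \emph{height}, that is, numerator and denominator.

\subsection{Forcing six points onto a conic}
For a hexagon inscribed in a conic, call its sides \emph{chords} and the three intersections of opposite sides its \emph{Pascal points}. By Pascal's theorem and its converse, a hexagon with no three collinear vertices lies on a conic exactly when these three points are collinear.

Let six points of a given finite set lie on a smooth conic. We add $60$ generic points of the conic, called the \emph{pool}, and the Pascal points of the following edge-disjoint hexagons.

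Each pool point $j\ge6$ is joined to both ends of a path on five earlier pool points. For $j=6,\dots,11$ use the paths
\[12345,\quad31425,\quad15362,\quad17483,\quad27685,\quad46978.\]
For the later points, recall that a graph on $n$ vertices with more than $3n/2$ edges contains a path on five vertices \cite{EG}. For $12\le j\le30$, the unused pairs among the earlier points exceed this bound. For $31\le j\le60$, so do the unused pairs among the first $30$ points, and we choose the path there. These are the \emph{inner} hexagons.

Finally, divide the points $31,\dots,60$ into six groups of five. Each group forms an \emph{outer} hexagon with one of the six given points. The Pascal conditions force the whole pool onto one conic, and then force each given point onto it.

\begin{lemma}\label{l:pascal}
The added points are distinct from one another and from the old points, and they lie on no line with four points. Every new collinear triple is one of the following: a chord with its Pascal point; the three Pascal points of an outer hexagon; or a triple determined by the pool alone that is collinear for every choice of the pool.
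\end{lemma}
\begin{proof}
Every chord has an end in the pool. Moving that end shows that the line of a chord contains no old point other than an end, and that no three chords meet off the conic. So the points are distinct, and the line of a chord contains exactly three of them.

Consider a triple that is collinear for every choice of the pool and does not lie on a chord line. Every pool point used in defining one member is also used by another. Otherwise moving it would slide just that member along the conic or along a chord line.

A Pascal point of an outer hexagon uses at least three points of its group. For two such Pascal points, at least three points of the group are used by exactly one of them. Any point other than these three Pascal points uses at most one point of the group. Hence a triple containing one of them consists of all three.

The triple cannot contain exactly one added point. Nor can it consist of an old point and two points determined by the pool: applying the projective automorphisms of the conic to the pool moves their line off any fixed point. This proves the description of the triples.

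It remains to exclude four collinear points determined by the pool. Each pool point used would be used by at least three of the four. So at most five pool points are used, and at least three of the four are Pascal points, say $P_1,P_2,P_3$. Any five general points lie on a conic, so we may move these pool points freely in the plane. If $P_1,P_2,P_3$ use four points, they are the diagonal points of a quadrangle and are not collinear. If they use five, some point is used by $P_2$ and $P_3$, through different chords, but not by $P_1$. Move it along its chord for $P_3$. Then only $P_2$ moves, and it slides along a chord line, a contradiction.
\end{proof}

\subsection{Construction of the configuration}
\begin{lemma}\label{l:conf}
From $\Psi$ we can compute in polynomial time a polynomially bounded integer $N$, distinct rational points $\zeta_1,\dots,\zeta_n$, and a collinear triple $T$ among them. Here $n\le N$, all heights are at most $N$, no four points are collinear, and all points are within $0.001$ of $(0,-1/4)$.

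Call a perturbation of the points \emph{valid} if every collinear triple except $T$ remains collinear and $T$ does not. Then the following hold.
\begin{enumerate}[(a)]
\item If $\Psi$ is solvable, there are arbitrarily small valid perturbations.
\item If there is a valid perturbation moving each point by at most $1/N$, then $\Psi$ is solvable.
\item Moving each point by at most $1/N$ creates no new collinear triple, and changes no order in a triple that remains collinear.
\end{enumerate}
\end{lemma}
\begin{proof}
Homogenize $\Psi$ with a variable $x_0$. Then $\Psi$ is solvable exactly when the new system has a solution with $x_0\ne0$, and such a solution can be scaled arbitrarily close to zero. Substitute $X_i=x_i+2$ and move the negative terms across. Both sides of each equation can now be evaluated from $1$ and the $X_i$ by boundedly many additions and multiplications. At the \emph{reference solution} $X_i=2$, all factors in these multiplications are at least $2$.

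\emph{Collinearities.} Take the horizontal and vertical points at infinity, $U$ and $V$. For $0,1,2$, each variable, and each intermediate result, take a marker with its reference value as abscissa and a generic ordinate. Equality of abscissas is expressed by collinearity with $V$. Parallelism is expressed by a common point collinear with $U$ and $V$.

For $c=a+b$, add a parallelogram whose vertices, in cyclic order, have abscissas $0,a,c,b$. For $c=ab$, add points $p_0,p_1,p_a,p_b,p_c$ with the indicated abscissas. Require $p_0,p_1,p_a$ and $p_0,p_b,p_c$ to be collinear, and $p_1p_b$ to be parallel to $p_ap_c$. Each construction has three free ordinates, which we choose generically. At the reference solution all points are then distinct and all constructions are nondegenerate.

Nearby solutions give nearby configurations satisfying the required collinearities. Conversely, a nearby such configuration gives a solution, after a projective normalization. The equation $X_0=2$ is expressed by one further, \emph{special}, triple, consisting of $V$ and two markers.

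\emph{Conics.} In generic projective coordinates apply the map $(x:y:z)\mapsto(1/x:1/y:1/z)$, and add the three coordinate vertices. Three original points are collinear exactly when their images lie on a conic with the three vertices.

No three of the resulting points are collinear. Indeed, three collinear images would mean that the original points lie on a conic with the three generic vertices. Two images collinear with a vertex would mean that the original points are collinear with it. Finally, no image lies on a coordinate line.

For each required triple, including the special one, apply Lemma \ref{l:pascal} to the corresponding six points. In the construction for the special triple, let $T$ be the three Pascal points of one outer hexagon. Choose a generic affine chart, and scale the configuration into the stated disc.

A solution near the reference solution moves each set of six points to a nearby conic, except the special set when $X_0\ne2$. Move each pool to the nearby conic. For the special set use the conic through the five points whose outer hexagons do not define $T$. By Lemma \ref{l:pascal}, this is a valid perturbation, which proves (a).

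Conversely, a small valid perturbation puts every set of six points on a conic except the special set. Undoing the two steps gives a solution with $X_0\ne2$. Here ``small'' means only that certain bounded-degree polynomials, each involving boundedly many points, remain nonzero with the same sign. The same is true in (c). All heights are polynomially bounded, so a polynomially bounded $N$ suffices.
\end{proof}

\section{The reduction graph}\label{s:red}
\subsection{Construction of the reduction graph}
We attach a vertex $z_i$ for each $\zeta_i$ to a cubic grid graph. It will be held near $\zeta_i$ by non-edges whose blockers can lie only on short chords of the cubic.

Let $g$ be an absolute constant, fixed in Lemma \ref{l:near}. Fix $g$ subintervals of $[0.8,0.9]$ at mutual distance at least $1/20g$. For $i\le n$ and $r\le g$, choose $\xi_{i,r}$ generically in the $r$th interval. Identify $\xi$ with the point $(\xi,\xi^2)$ of the parabola. The line through $\zeta_i$ and $\xi_{i,r}$ meets the parabola again at $\xi'_{i,r}\in[0.27,0.32]$. We may assume that all these points are distinct.

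\begin{lemma}\label{l:generic}
Fix $i$. Take five lines, each joining some $\xi_{i,r}$ to some $\xi'_{i',r'}$, with all ten ends distinct. They have no common point in the projective plane other than possibly $\zeta_i$.
\end{lemma}
\begin{proof}
The first two lines depend on at most four parameters. So one of the other lines has an end $\xi_{i,r}$ on which they do not depend. Suppose that these three lines are concurrent for all parameter values. As $\xi_{i,r}$ varies, the third line turns about $\zeta_i$ if its other end is $\xi'_{i,r}$. Otherwise it turns about its other end. This pivot must be the common point. In the second case the first line would contain three points of the parabola, which is impossible. If the three lines are not always concurrent, the generic choice avoids their concurrence.
\end{proof}

Put
\[\eta=N^{-c},\qquad h=\eta^{-3},\qquad M=1000\,\eta^{-4000},\qquad L=\eta M,\]
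where $c$ is a sufficiently large absolute integer. The \emph{window coordinate} of $t$ is $s=(t-0.54M)/L$. Put
\[\gamma(t)=(s,\ s^2+\eta s^3/1.62).\]
This curve is an affine image of $(t,t^3)$.

For each $i,r$, the $h$ labels $0.54M+\lfloor L\xi_{i,r}\rfloor+100j$, $0\le j<h$, form a \emph{group} of \emph{centres} of $z_i$. For such a centre $x$, the line through $\gamma(x)$ and $\zeta_i$ meets the curve at a point $\gamma(\tau)$ with window coordinate $\xi'_{i,r}+O(\eta)$. The pair $\{\lfloor\tau\rfloor,\lfloor\tau\rfloor+1\}$ is the \emph{chord} of $x$. The $h$ chords of a group form a \emph{block}. Since $0.3\le|d\tau/dx|\le0.4$, the chords of a block are more than $25$ labels apart, and the block spans $O(h)$ labels. Different blocks are at distance at least $L/N^{O(1)}$, where the exponent does not depend on $c$.

We add three \emph{test chords}. Let $t_j=(0.510+0.001j)M$ for $j=1,\dots,4$. The first is the \emph{long chord} $\{t_1,t_4\}$. Choose a point dividing $\gamma(t_1)\gamma(t_4)$ in a fixed rational ratio, close to $\gamma(t_4)$. We take it so close that its lines to $\gamma(t_2)$ and $\gamma(t_3)$ meet the curve again at parameters $\tau_2,\tau_3\in(0.514M,0.52M)$. The ratios $\tau_j/M$ are distinct constants. The other two test chords are $\{\lfloor\tau_j\rfloor,\lfloor\tau_j\rfloor+1\}$ for $j=2,3$.

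Let $Z=\{z_1,\dots,z_n\}$. Let $Y$ be a set with as many vertices as there are chords, two of which are named $u_2,u_3$. The \emph{reduction graph} $G_\Psi$ is the cubic grid graph with $X=Y\cup Z$ and these additional non-edges:
\begin{enumerate}[(i)]
\item all chords;
\item $t_2u_2$ and $t_3u_3$;
\item $xz_i$ for every centre $x$ of $z_i$;
\item $z_iz_j$ whenever $\zeta_i,\zeta_j$ are the ends of a collinear triple other than $T$.
\end{enumerate}
Both $|X|$ and the number of additional non-edges are at most $\eta^{-4}\le K$. The graph can be constructed in polynomial time.

\subsection{Visibility embeddings of reduction graphs}
Let $P$ be any visibility embedding of $G_\Psi$, with the notation of Section \ref{s:cgg}. Since $1.68M<\Pi$, formula \eqref{e:FS} shows that $\varphi([0.5M,0.56M])$ is a strictly convex arc. Let $Q$ be its convex hull. By \eqref{e:dep}, the third point on a line through two points of this arc lies outside their segment. So $Q$ contains no point of $\Gamma$ off the arc.

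We identify each chord with its segment. It cuts off a closed \emph{cap} of $Q$. By Lemma \ref{l:exact}(b), the caps are disjoint and contain no centre.

\begin{lemma}\label{l:helpers}
No point of $Z$ lies in $Q$, and $|F|=2M+1$. The set $R\setminus(F\cup Z)$ consists of exactly one point inside each chord, called its \emph{helper}. The helper of the long chord lies between $t_j$ and $u_j$ for $j=2,3$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:exact}(c), the set $W=R\setminus(F\cup Z)$ has at most $|Y|$ points and contains $u_2,u_3$. Designate one blocker on each chord. These $|Y|$ points are distinct and off $\Gamma$, so they belong to $W\cup Z$. At most $n$ points of $W$ are therefore not designated.

Suppose that $z_i\in Q$. Its $gh$ segments to its centres need distinct blockers, all off $\Gamma$. Such a segment meets a chord only if $z_i$ lies in its cap. So at most $2n+1$ blockers are available, a contradiction. Hence the designated points are exactly the points of $W$, and $|F|=2M+1$.

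The point $u_j$ is a helper, and the open segment $t_ju_j$ must contain another helper. Since $t_j$ lies in the long cap, the only chord this segment can meet is the long one.
\end{proof}

\begin{lemma}\label{l:window}
Let $w_0=w(0.54M)$. There are homogeneous coordinates in which
\[p(w_0+Ls)=(s,s^2,1)+O(\eta)\qquad(|s|\le1).\]
Moreover, $\sigma(t')/\sigma(t)=1+O(\eta)$ for $t,t'\in[3w_0-3L,3w_0+3L]$.
\end{lemma}
\begin{proof}
Extend the segments $t_2u_2$ and $t_3u_3$ to the arc. With the long chord, they give three concurrent chords. Their ends have positions $v_1<\dots<v_6$, with $v_j$ joined to $v_{j+3}$. Both $v_3-v_2$ and $v_5-v_4$ are at least a constant times $M$. Concurrence means
\begin{equation}\label{e:conc}
[v_1,v_2,v_4]\,[v_3,v_5,v_6]=[v_1,v_4,v_5]\,[v_2,v_3,v_6].
\end{equation}
We claim that $\kappa M=O(1)$. Suppose instead that $\kappa M\to\infty$. Lemmas \ref{l:arc} and \ref{l:approx} give $|q|\le e^{-3.9\kappa M}$, so the product in \eqref{e:prod} tends to $1$ uniformly for $0<t\le1.7M$. Substitute \eqref{e:FS} and \eqref{e:prod} in \eqref{e:conc}. The Gaussian factors cancel, because
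\[(v-u)^2+(w-u)^2+(w-v)^2+(u+v+w)^2=3(u^2+v^2+w^2).\]
After their removal, a bracket $[u,v,w]$ with $u<v<w$ is at most $(1+o(1))(2\kappa)^{-4}e^{\kappa(3w+v-u)}$. This is an asymptotic equality if its gaps are of order $M$, as they are on the right of \eqref{e:conc}. So the right side exceeds the left by a factor of at least
\[(1-o(1))\,e^{2\kappa((v_3-v_2)+(v_5-v_4))},\]
a contradiction.

Every period is thus either purely imaginary, and zero or of modulus at least a constant times $M$, or has real part of absolute value at least $1.9M$. In particular, $g_2M^4$ and $g_3M^6$ are bounded. The functions $\sigma(Mt)/M$ lie in a compact family and have no zeros in a fixed neighbourhood of $1.62$. This proves the assertion about ratios. It also gives $\sigma(t)=t(1+O(\eta))$ for $|t|\le2L$.

Within the window, \eqref{e:FS} is now a constant multiple of $(v-u)(w-u)(w-v)(1+O(\eta))$. Express $p(w_0+Ls)$ in the basis given by $s=-1,0,1$. By Cramer's rule, its coefficients are the three Lagrange polynomials up to $O(\eta)$. A fixed linear change of coordinates finishes the proof.
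\end{proof}

We use these coordinates in the next two lemmas. By Lemma \ref{l:exact}(b), the centres of group $(i,r)$ are within $O(\eta)$ of the point $\xi_{i,r}$ of the parabola. The helpers of its block are within $O(\eta)$ of $\xi'_{i,r}$.

\begin{lemma}\label{l:near}
Every $z_i$ lies within $1/N$ of $\zeta_i$. Moreover, some helper lies between $z_i$ and one of its centres.
\end{lemma}
\begin{proof}
Let $S^+$ consist of all $b_l$ with $\min I+\min J\le l\le\max I+\max J$. It extends $S$ by $O(D)$ steps.

\emph{At most $5h$ points of $F$ lie outside $S^+$.} By Lemma \ref{l:block}, $|N(A,C)|\ge2M+1=|F|$. Each member of $N(A,C)$ is in $F\cap S^+$, is in $Z$, or is a helper. Suppose that $f(a_i,c_j)$ is the helper of a chord in a block. Then $b_{i+j}\notin S$, so $i$ and $j$ are within $O(D)$ of extremes of $I$ and $J$. The line $a_ic_j$ crosses the arc in that chord's cap. The crossing is not $b_{i+j}$, which is near an end of $S$, so it is $a_i$ or $c_j$. These points lie on four arcs of parameter length $O(D)$, and each such arc meets the caps of at most one block. So $N(A,C)$ contains at most $4h+3$ helpers. As $n+3\le h$, the claim follows.

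For each centre $x$ of $z=z_i$, choose the blocker of $xz$ nearest to $x$. These blockers are distinct. Call $x$ \emph{bad} if its blocker belongs to $A\cup C\cup S^+$.

\emph{If $z\in\Gamma$, no centre is bad.} Suppose that the blocker is in $A\cup C$. Shifting it and $x$ in opposite directions along their progressions gives at least $k/3$ lines through $z$, a point of $S$, and a point of $A\cup C$. The last point is adjacent to the other two, so it lies between them. Then $z$ has more than $K$ non-edges, a contradiction.

Suppose that the blocker is in $S^+$. Then $z=\varphi(t)$ for an integer $t\in[-1.56M,0.5M]$. As $z\notin S$, we have $t<-M_1$. A constant times $M$ pairs of positions above $M/10$ sum to $-t$, and all but $K$ of these pairs are adjacent. Again $z$ has too many non-edges.

\emph{If $z\notin\Gamma$, all but boundedly many groups have at most $h/10$ bad centres.} Apply Lemma \ref{l:jar} to $S$ and each of the three progressions. Bad centres give integer points on $O(1)$ monotone convex or concave graphs of height $O(M)$, or are among $O(1)$ exceptional points. There is an absolute constant $g_1$ such that all but $g_1$ groups of $z$ are at distance at least $L/100g$ from the abscissas of these exceptions and of the ends of the graphs.

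Over such a group, the graphs have slope $O(g/\eta)$, by monotonicity of their derivatives. The group spans $O(h)$ positions, so the relevant arcs have length $O(gh/\eta)$. By Jarn\'ik's theorem they contain $O((gh/\eta)^{2/3})<h/10$ integer points.

\emph{Conclusion.} Fix $g=g_1+70$. The points of $Z$, the points of $F\setminus S^+$ and the test helpers number at most $6h$. They serve more than $h/10$ centres in at most $60$ groups. Hence in at least ten groups, at least $0.8h$ centres are served by helpers from blocks.

Four blocks serve at most $4h$ centres, whereas six of these groups need at least $4.8h$. So we can greedily choose five groups served by five distinct blocks. Thus $z$ lies within $O(\eta)$ of five lines as in Lemma \ref{l:generic}, with distances measured on the unit sphere. All nonzero determinants formed from these lines are at least $N^{-O(1)}$, with an exponent independent of $c$. So $z$ is within $\eta N^{O(1)}\le1/N$ of $\zeta_i$.
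\end{proof}

\begin{lemma}\label{l:sound}
If $G_\Psi$ is a PVG, then $\Psi$ is solvable.
\end{lemma}
\begin{proof}
Represent the points of $P$ by vectors on the same side of the original line at infinity, the side of the arc $p(t)$. In the coordinates of Lemma \ref{l:window}, the centres and the block helpers then have positive last coordinate. The helper in Lemma \ref{l:near} lies between its centre and $z_i$ in these coordinates as well as in the original plane. So $z_i$ also has positive last coordinate. Segments between points of $Z$ are therefore the same in both charts.

Let $\Delta$ be the disc of radius $0.01$ about $(0,-1/4)$. Every point of $\Delta$ lies on a line through two window points $\varphi(u),\varphi(v)$ with $v-u\ge0.3L$, outside their segment. So $\Delta$ misses $Q$. By \eqref{e:dep}, the third point of $\Gamma$ on that line is represented by
\[\sigma(u+2v)\,p(u)-\sigma(2u+v)\,p(v).\]
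By Lemma \ref{l:window}, this point is at infinity or at distance at least a constant times $1/\eta$. Hence $\Delta$ also misses $\Gamma$, and $P\cap\Delta=Z$.

Every non-edge within $Z$ is therefore blocked by a point of $Z$. By Lemma \ref{l:conf}(c), this can only be the middle point of the corresponding triple. So all triples other than $T$ are collinear. The triple $T$ is not, since its ends are adjacent. Thus $Z$ is a valid perturbation, and Lemma \ref{l:conf}(b) applies.
\end{proof}

\subsection{Reduction from systems of equations}
\begin{lemma}\label{l:complete}
If $\Psi$ is solvable, then $G_\Psi$ has a visibility embedding with no four collinear points.
\end{lemma}
\begin{proof}
Place each label $t$ at $\gamma(t)$. Moving $\zeta_i$ slightly downwards increases the parameter $\tau$ of each of its centres. So we can take a very small valid perturbation and translate it slightly, so that every segment from $z_i$ to a centre crosses the interior of that centre's chord. An open set of translations has this property. Put a helper at each crossing, and choose the translation generically. We check that there are no unwanted collinear triples.

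The translation avoids triples consisting only of labels and points of $Z$ and containing both kinds. A line through two labels meets the curve only at integer parameters. So it contains a helper only if it is the line of that helper's chord. A line through two helpers meets the curve in their two caps and at a parameter below $-M$. It contains no label and no third helper, and it passes above $Z$.

Consider a triple with exactly one helper $y$ and at least one point of $Z$. Translating parallel to the segment that defines $y$ keeps $y$ fixed. If the triple stayed collinear, its line would be the line of that segment. So it is the intended triple.

Next put a helper $y$ on the long chord, slightly nearer to $\gamma(t_1)$ than the point used in the construction. The line through $\gamma(t_j)$ and $y$ crosses the interior of the corresponding short test chord, and we place $u_j$ there. As $y$ varies, each of the three points moves along its chord, and the lines $yu_j$ turn about $\gamma(t_j)$. The points $u_2,u_3$ move in the same direction along the arc. So two positions of the segment $u_2u_3$ cross at a point lying on no chord, where no point has been placed. A generic $y$ therefore creates only the intended triples.

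Finally place $A$ and $C$ on $\gamma$ as in \eqref{e:model}, and let $\beta\to\infty$. These points leave every fixed line. The lines through two points of the same class tend to the line at infinity. The lines $ac$ pass through labels and tend to the vertical without becoming vertical. Hence, for large $\beta$, no point of $X$ lies in a collinear triple with a point of $A\cup C$.

The collinear triples are now exactly the intended ones, one for each non-edge of $G_\Psi$. No two of them share two points.
\end{proof}

We can now state the result.

\begin{theorem}\label{t:main}
From a system $\Psi$ one can construct in polynomial time a graph $G_\Psi$ with the following properties.
\begin{enumerate}[(a)]
\item If $\Psi$ has a real solution, then $G_\Psi$ is the PVG of a point set with no four collinear points.
\item Otherwise $G_\Psi$ is not the PVG of any point set.
\end{enumerate}
Consequently, for every $\ell$ with $3\le\ell\le\infty$, it is $\ER$-complete to decide whether a graph has a visibility embedding with at most $\ell$ points on each line.
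\end{theorem}
\begin{proof}
Parts (a) and (b) are Lemmas \ref{l:complete} and \ref{l:sound}, and they give hardness for all $\ell\ge3$ at once. For membership in $\ER$, take the coordinates as variables. Blocking and collinearity are polynomial conditions on triples. The bound $\ell$ says that each pair of points is collinear with at most $\ell-2$ others.
\end{proof}

\begin{cor}
Some point set with no four collinear points has a PVG that has no visibility embedding with rational coordinates.
\end{cor}
\begin{proof}
Let $\Psi$ express $x^2=2$. The solution recovered in Lemma \ref{l:sound} consists of projective invariants of $Z$. They are rational functions, with rational coefficients, of the coordinates of $Z$. A rational embedding would therefore give a rational solution.
\end{proof}

\section{Concluding remarks}\label{s:end}
Theorem \ref{t:main} determines the complexity of recognition under every bound on the number of collinear points. The problem is trivial for $\ell\le2$ and $\ER$-complete for $\ell\ge3$. One cannot also bound the clique number: by the big-line-big-clique theorem of \cite{Sar}, only finitely many PVGs satisfy both bounds.

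We have made no attempt to reduce the degree of the polynomial in the reduction, which is very large. It would be interesting to know whether a reduction of nearly linear size exists.

\end{document}
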